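# A short proof of Wang's rigidity theorem for PDEs with symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang proved that tame infinitesimal rigidity implies local rigidity for solutions of a partial differential equation, or relation, that is invariant under a closed pseudogroup. We give a short, self-contained proof of all three versions of his theorem, including the tame estimates and their polynomial dependence on the loss of domain. All estimates for flows, for their action on sections and for their infinite composition come from one lemma, which is proved by a dilation. Convergence in every norm comes from one linear inequality.

## 1. Introduction

### Previous work

The theorem is the main result of Wang's thesis [W, §§5.4–5.6]. Its proof is Chapter 7 there, and I know of no other proof in this generality.

The method is that of Nash [N] and Moser [M1, M2], in the form Conn [C] used to linearize Poisson structures. Monnier–Zung [MZ] and Miranda–Monnier–Zung [MMZ] turned Conn's argument into abstract normal form theorems, in which the estimates for compositions and actions are hypotheses. Mărcuț [Ma] simplified Conn's argument by working with flows and tame estimates. Mărcuț–Zeiser [MaZ] developed a variant for flat functions.

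There are short proofs of Nash–Moser inverse function theorems, such as [SR] and [E], but they do not apply directly. They use a right inverse of the derivative throughout a neighbourhood, on a fixed scale of spaces. Here there is only an approximate inverse at one point, and each use of it shrinks the domain.

### What is new

We keep the classical step used by Wang: smooth the error, apply the homotopy operator, and flow. The analysis is replaced as follows.

| In [W, Chapter 7] | Here |
|---|---|
| Separate tame estimates for compositions, inverses, flows, the action on sections and infinite compositions, carried from balls to manifolds to domains with corners | One estimate in Euclidean space, proved by a dilation (Lemma 3) |
| A term-by-term estimate of the quadratic remainder of the action | Lemma 3 with one extra variable (Lemma 4) |
| Tame extension operators for domains with corners | A cut-off function |
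| An induction on two inequalities, then a further argument for higher norms | One linear inequality, (11), for all norms |

The statement also improves slightly. The domains need no boundary regularity, and the number of derivatives in the smallness assumption is at most Wang's.

No result of [W] and no Nash–Moser theorem is used. Beyond calculus, ordinary differential equations and basic differential topology, we quote only the classical inequalities (4) and (5). Scaling arguments and weighted norms are old devices. The contribution is the way they are used to remove the technical part of this proof.

## 2. The theorem

Let $\pi:X\to M$ be a submersion. A *pseudogroup* $\mathcal P$ on $X$ is a set of diffeomorphisms between open subsets of $X$ that contains the identity and is stable under composition, inversion and restriction. A diffeomorphism that is locally in $\mathcal P$ must belong to $\mathcal P$.

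We assume that $\mathcal P$ is *closed*: an open embedding $U\to X$ that is a $C^\infty_{\rm loc}$ limit of elements of $\mathcal P$ with domain $U$ belongs to $\mathcal P$. The *Lie algebra sheaf* $\mathcal A$ consists of the vector fields that are locally of the form $\partial_tf_t|_{t=0}$, for a smooth family $f_t\in\mathcal P$ with $f_0=\mathrm{id}$.

A local section $c$ of $\pi$ and an element $\phi\in\mathcal P$ are *compatible* on $W\subset M$ if $\phi^{-1}(\operatorname{im}c)\cap\pi^{-1}(W)$ is the image of a section over $W$. That section is written $(c\cdot\phi)|_W$.

A *differential relation* of order $d$ is a subset $R\subset J^dX$. Its *solutions* are the local sections whose $d$-jets lie in $R$. We assume that $\mathcal P$ acts by symmetries: for $W$ open, $(c\cdot\phi)|_W$ is a solution whenever $c$ is. On a compact set, sections, solutions and elements of $\mathcal A$ or $\mathcal P$ mean restrictions of such objects from a neighbourhood.

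Let $D_r$, $0\le r\le1$, be compact subsets of a manifold $D$, each the closure of its interior. Call the family *nested* if there is $\gamma>0$ such that, for $r<s$ and $z\in D$,
$$\operatorname{dist}(z,D_r)<\gamma(s-r)\quad\Longrightarrow\quad z\in\operatorname{int}D_s.\tag{1}$$
The distance may come from a Riemannian metric or from an embedding in Euclidean space; the choice affects only $\gamma$. Wang's nested domains with corners satisfy (1), as we check in §8. For a section of a vector bundle, $\|\cdot\|_{k,r}$ denotes the $C^k$ norm over $D_r$.

Fix a global solution $b$ and nested families $M_r\subset M$ and $X_r\subset X$ with $b(M_r)\subset X_r$. Let $E=b^*\ker d\pi$, and let $\xi:E\hookrightarrow X$ be a fibre-preserving tubular neighbourhood of $b$. As usual, its fibre derivative at the zero section is the identity. The infinitesimal action of $v\in\mathcal A$ on $b$ is the section
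$$\delta v=(db\circ d\pi-\mathrm{id})(v\circ b)$$
of $E$. As in [W], we fix a tubular neighbourhood $\chi:TX\hookrightarrow X\times X$ of the diagonal, fibred over the first factor, and put $\|\phi-\mathrm{id}\|_{k,r}=\|\chi^{-1}\circ(\mathrm{id},\phi)\|_{k,r}$.

**Theorem A (differential relations).** *Suppose there are linear maps $h^{s,r}:\Gamma_E(M_s)\to\mathcal A(X_r)$ for $r<s$, integers $l_1,l_2\ge0$, and constants $\theta>0$ and $c_k,d_k\ge0$, such that for all $k\geq 0$*
$$\|h^{s,r}e\|_{k,r}\le c_k(s-r)^{-d_k}\|e\|_{k+l_1,s}\tag{2}$$
*for every $e$, and*
$$\|e-\delta h^{s,r}e\|_{k,r}\le c_k(s-r)^{-d_k}\|e\|_{d,s}\|e\|_{k+l_2,s}\tag{3}$$
*whenever $\xi\circ e$ is a solution and $\|e\|_{d,s}<\theta$. Put*
$$\rho=\max(l_1+1,d),\quad \lambda=\max(l_1+2,l_2),\quad q=3l_1+2\lambda+1,\quad p=\rho+q.$$

*Then there are constants $\beta,\beta_k$ with the following property. Let $r<s$ and $T=7/(s-r)$. For every solution $c=\xi\circ e$ on $M_s$ with $\|e\|_{p,s}<T^{-\beta}$ there is $\phi\in\mathcal P(X_r)$, compatible with $c$ on $M_r$, such that*
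$$(c\cdot\phi)|_{M_r}=b|_{M_r},\qquad \|\phi-\mathrm{id}\|_{k,r}\le T^{\beta_k}\|e\|_{k+q,s}\quad(k\ge0).$$

This is Wang's "Main Theorem for PDRs". His proof gives $p=\rho+\max(6l_1+5,\,4l_2+1)$. Our value, $\rho+\max(5l_1+5,\,3l_1+2l_2+1)$, is never larger.

A *general PDE* consists of a smooth map $\tau:N\to M$, a submersion $Y\to N$, a closed fibred submanifold $Z\subset Y$, and a smooth map $\mathsf Q:\tau^*J^dX\to Y$ over $N$. A section $c$ is a solution if $Q(c)=\mathsf Q\circ\tau^*j^dc$ takes values in $Z$. This condition is a differential relation. Its linearization at $b$ is
$$\delta'e=\partial_t Q(\xi\circ te)\big|_{t=0}\bmod TZ,$$
a section of the bundle $F=Q(b)^*(TY|_Z/TZ)$ over $N$.

**Theorem B (differential equations).** *Let $R$ be given by a general PDE, and let $N_r\subset N$ be nested with $\tau(N_r)\subset M_r$. Suppose that for $r<s$ there are linear maps*
$$h_1^{s,r}:\Gamma_E(M_s)\to\mathcal A(X_r),\qquad h_2^{s,r}:\Gamma_F(N_s)\to\Gamma_E(M_r)$$
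*satisfying*
$$\delta h_1^{s,r}e+h_2^{s,r}\delta'e=e|_{M_r},\qquad \|h_i^{s,r}f\|_{k,r}\le c_k(s-r)^{-d_k}\|f\|_{k+l_i,s}.$$
*Then the conclusion of Theorem A holds, with $l_2+d$ in place of $l_2$.*

This is Wang's "General" Main Theorem. His "Simple" Main Theorem is the case where $\tau=\mathrm{id}_M$, $N_r=M_r$, and $Z$ is the image of a section.

## 3. Preliminaries

We write $A\lesssim B$ for $A\le CB$. When a margin $\sigma\in(0,\frac12]$ is given, we write $A\preceq B$ for $A\le\sigma^{-C}B$. In both cases $C$ depends only on the fixed data and on the orders of the norms involved. In particular, $A\lesssim B$ implies $A\preceq B$.

Let $\mathcal B$ denote the smooth maps between Euclidean spaces that are bounded together with each derivative. Put $[f]_k=\sup|D^kf|$, using operator norms, and $\|f\|_k=\sum_{j\le k}[f]_j$. The Landau–Kolmogorov inequality (see [Ni]) says that
$$[f]_j\lesssim[f]_0^{1-j/k}[f]_k^{j/k}\qquad(0\le j\le k,\ k\geq1).\tag{4}$$

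On $\mathbb R^m$, let $S_t$ be convolution with $t^mK(t\,\cdot)$, where $K$ is a real Schwartz function whose Fourier transform is $1$ near $0$. For $t\ge1$ these operators satisfy the usual smoothing inequalities ([N]; [H, Appendix A]):
$$\|S_tf\|_{k+j}\lesssim t^j\|f\|_k,\qquad\|f-S_tf\|_k\lesssim t^{-j}\|f\|_{k+j}.\tag{5}$$
Writing $f=S_tf+(f-S_tf)$ gives
$$\|f\|_{k+j}\lesssim t^j\big(\|f\|_k+t^{-q}\|f\|_{k+q}\big)\qquad(0\le j\le q).\tag{6}$$

**Cutting off.** Let $D$ be embedded in a Euclidean space, let $D_r$ be nested, and let $\sigma\le s$. For every smooth vector-valued function $f$ on $D_s$ there is $\tilde f\in\mathcal B$, supported in a fixed compact set, with
$$\tilde f=f\ \text{ on }D_{s-\sigma},\qquad[\tilde f]_0\le\sup|f|,\qquad\|\tilde f\|_k\preceq\|f\|_{k,s}.\tag{7}$$
Indeed, let $P$ be a smooth retraction of a neighbourhood of $D$ onto $D$. Mollify the indicator function of the $\varepsilon\sigma$-neighbourhood of $D_{s-\sigma}$ at scale $\varepsilon\sigma/2$. The result $\kappa$ equals $1$ on $D_{s-\sigma}$ and satisfies $\|\kappa\|_k\lesssim\sigma^{-k}$. For a small fixed $\varepsilon$, (1) gives $P(\operatorname{supp}\kappa)\subset\operatorname{int}D_s$. Take $\tilde f=\kappa\cdot(f\circ P)$.

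The next lemma, and the approximation used to prove it, are Wang's [W, §4.3].

**Lemma 1.** *The local flow of any $v\in\mathcal A$ belongs to $\mathcal P$.*

*Proof.* In a small chart $U$, write $v=\partial_tf_t|_{t=0}$ with $f_t\in\mathcal P$. Take $U'\Subset U$ and $t$ so small that trajectories from $\overline{U'}$ stay in $U$ up to time $t$.

We argue as for Euler's method. The map $f_{t/j}$ differs from $\exp(tv/j)$ by $O(j^{-2})$, and the latter has local Lipschitz constant $1+O(j^{-1})$. Hence the iterates $(f_{t/j})^j$ are defined on $U'$ for large $j$ and converge uniformly to $\exp(tv)$. Both families act by composition on the manifold of $k$-jets of maps into $U$, and these actions again agree to first order in $t$. The same argument there gives convergence in $C^k$.

Closedness gives $\exp(tv)|_{U'}\in\mathcal P$. For arbitrary $t$, the flow is locally a finite composition of such maps. ∎

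The following standard estimate is due to Moser [M2]. We need it only to convert to Wang's norm for diffeomorphisms and to deduce Theorem B.

**Lemma 2.** *Let $D_r\subset D$ be nested. Let $G$ be a smooth fibre-preserving map between vector bundles over $D$, defined near the zero section, with $G(y)=O(|y|^i)$ for some integer $i\ge1$. If $\|f\|_{0,s}$ is below a fixed constant, then*
$$\|G\circ f\|_{k,s-\sigma}\preceq\|f\|_{0,s}^{i-1}\|f\|_{k,s}.$$

*Proof.* Both bundles are summands of trivial bundles, so we may assume they are trivial. Taylor's formula gives $G(z,y)=\sum_{|\alpha|=i}y^\alpha G_\alpha(z,y)$ with smooth $G_\alpha$. On $D_{s-\sigma}$, each derivative of $G\circ f$ of order at most $k$ is therefore bounded by a sum of terms $C[\tilde f]_{k_1}\cdots[\tilde f]_{k_j}$, with $j\ge i$ and $k_1+\dots+k_j\le k$. By (4), each term is $\lesssim[\tilde f]_0^{j-1}\|\tilde f\|_k$. Now use (7). ∎

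## 4. Moving a graph by flows

Let $u\in\mathcal B$ map $\mathbb R^m$ to $\mathbb R^n$. Let $V=(V_0,\dots,V_{\nu-1})$ be a finite list of vector fields in $\mathcal B$ on $\mathbb R^m\times\mathbb R^n$. Put
$$\Phi=\exp V_{\nu-1}\circ\dots\circ\exp V_0,\qquad A_k=\|u\|_k+\sum_\mu\|V_\mu\|_k.$$

**Lemma 3.** *If $A_1\le\frac14$, then $\Phi$ carries the graph of $u$ onto the graph of a map $u^V\in\mathcal B$, and*
$$[u^V]_0\le A_0,\qquad\|u^V\|_k\lesssim A_k.$$
*The constants depend only on $k,m,n$.*

*Proof.* Write $\Phi(x,u(x))=(f(x),g(x))$. Gronwall's inequality gives $|D\Phi-I|\le\exp(\sum_\mu[V_\mu]_1)-1$, so
$$|(Df,Dg)-(I,0)|\le \exp(A_1)-1\le2A_1\le\tfrac12.$$
Thus $f$ is a diffeomorphism of $\mathbb R^m$ with $|Df^{-1}|\le2$, and $u^V=g\circ f^{-1}$. Moreover $[u^V]_0\le A_0$ and $[u^V]_1\le4A_1$.

Let $k\ge2$, and suppose first that $[u]_k+\sum_\mu[V_\mu]_k\le1$. Applying (4) to first derivatives gives $[\,\cdot\,]_j\lesssim[\,\cdot\,]_1+[\,\cdot\,]_k$. Hence
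$$[u]_j+\sum_\mu[V_\mu]_j\lesssim1\qquad(1\le j\le k).$$
Regard $\Phi$ as the endpoint of the flow $\Phi_t$ of the time-dependent field $V_t$ that equals $V_\mu$ on $[\mu,\mu+1)$. Then
$$\partial_tD^j\Phi_t=DV_t(\Phi_t)\,D^j\Phi_t+R_j,$$
where $R_j$ is linear in $D^2V_t,\dots,D^jV_t$, with coefficients polynomial in $D\Phi_t,\dots,D^{j-1}\Phi_t$. Gronwall's inequality and induction give $[\Phi]_j\lesssim1$ for $1\le j\le k$. By the chain rule and $|Df^{-1}|\le2$, the same bounds hold for $f$, $g$, $f^{-1}$ and $g\circ f^{-1}$. So $[u^V]_k\lesssim1$.

In general we may assume $A_k>0$. Conjugate by the dilation of $\mathbb R^{m+n}$ with ratio $\Lambda=A_k^{1/(k-1)}$. This replaces $u$ by $\Lambda u(\cdot/\Lambda)$, and likewise $V_\mu$ and $u^V$. It leaves first derivatives unchanged in size, including $Df^{-1}$, and divides $k$-th derivatives by $A_k$. The preceding paragraph used no bound of order zero, so it applies and gives $[u^V]_k/A_k\lesssim1$. ∎

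**Lemma 4.** *Let $V=(a,w)$ be a single vector field, with components in $\mathbb R^m$ and $\mathbb R^n$. If $A_1\le\frac1{10}$, then*
$$\|u^V-u-w(\cdot,0)\|_k\lesssim A_1A_{k+2}.$$

*Proof.* We may assume $A_1>0$. Fix $\omega\in C_c^\infty(\mathbb R)$ with $\omega(z)=z/10$ on $[0,1]$ and $\|\omega\|_1\le\frac14$. Put $\varepsilon(z)=\omega(z)/A_1$. Adjoin $z$ as a new base variable, and apply Lemma 3 to the function $\varepsilon(z)u(x)$ and the field $\varepsilon(z)V(x,y)$, which has no $z$-component. Their $C^1$ norms add up to at most $\frac14$. The result is the function
$$U(z,\cdot)=(\varepsilon(z)u)^{\varepsilon(z)V},\qquad\text{with}\quad\|U\|_{k+2}\lesssim A_{k+2}/A_1.$$

Put $z_0=10A_1\le1$. Then $U(0,\cdot)=0$ and $U(z_0,\cdot)=u^V$. Also
$$\exp(\varepsilon V)(x,\varepsilon u(x))=\big(x+O(\varepsilon),\ \varepsilon u(x)+\varepsilon w(x,0)+O(\varepsilon^2)\big),$$
so $z_0\,\partial_zU(0,\cdot)=u+w(\cdot,0)$. The quantity to be estimated is therefore the first-order Taylor remainder of $U$ in $z$. Its $C^k$ norm is $\lesssim z_0^2\|U\|_{k+2}\lesssim A_1A_{k+2}$. ∎

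## 5. One step

Assume the hypotheses of Theorem A. We first place the problem in Euclidean space.

Embed $M$ as a closed submanifold of $\mathbb R^m$, and $E$ as a subbundle of a trivial bundle over $M$, with fibre coordinate $y$. Identify $E$ with an open subset of $X$ by $\xi$. Choose a smooth $\kappa:X\to[0,1]$, supported in $E$ and equal to $1$ near $b(M)$, and any embedding $g$ of $X$ in a Euclidean space. Then
$$\big(\pi,\ \kappa y,\ 1-\kappa,\ (1-\kappa)g\big):X\longrightarrow M\times\mathbb R^n$$
is an embedding: one recovers $(\pi,y)$ smoothly from it where $\kappa>0$, and $g$ where $\kappa<1$.

From now on $X$ and the linear subbundle $E$ are both subsets of $M\times\mathbb R^n$. We have $\pi(x,y)=x$ and $b(x)=(x,0)$. For some $\eta>0$, the two subsets coincide within distance $\eta$ of $M_1\times\{0\}$, and $\xi$ is the identity there. For $v=(a,w)\in\mathcal A$,
$$\delta v=-w(\cdot,0).\tag{8}$$
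We use Euclidean distances in (1), with one $\gamma$ for both families.

Say that $u\in\mathcal B$, mapping $\mathbb R^m$ to $\mathbb R^n$, *solves over $M_s$* if its graph over $M_s$ lies in $X$ and is a solution.

**Lemma 5.** *There is a constant $C_0$ with the following property. Let $0<4\sigma\le s\le1$ and $t\ge1$. Let $u$ solve over $M_s$, with $\|u\|_\rho\le\sigma^{C_0}$. Then there are a vector field $V\in\mathcal B$ on $\mathbb R^{m+n}$ and a map $u'$ that solves over $M_{s-4\sigma}$, such that:*

*(i) The map $\exp(-V)$ restricts to an element of $\mathcal P$ from $\operatorname{int}X_{s-4\sigma}$ into $\operatorname{int}X_s$. It maps the graph of $u'$ over $M_{s-4\sigma}$ into the graph of $u$ over $M_s$.*

*(ii) For all $k\ge0$ and $j\ge l_1$,*
$$\begin{aligned}\|V\|_k&\preceq\|u\|_{k+l_1},\\ \|u'\|_k&\preceq t^{l_1}\|u\|_k,\\ \|u'\|_k&\preceq\|u\|_\rho\|u\|_{k+\lambda}+t^{l_1-j}\|u\|_{k+j}.\end{aligned}$$

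*Proof.* **Construction.** For $C_0$ large, $[u]_0<\eta$, so $e=u|_{M_s}$ is a section of $E$. Let $e^\flat$ be the orthogonal projection of $(S_tu)|_{M_s}$ to $E$. Put $h=h^{s,s-\sigma}$ and $v=he^\flat$.

Cut off $v$ by (7). Multiply the $\mathbb R^m$-component of the result by a fixed smooth matrix function of $x$ that is the orthogonal projection to $T_xM$ when $x\in M$. We obtain a field $V\in\mathcal B$ that equals $v$ on $X_{s-2\sigma}$ and whose flow preserves $M\times\mathbb R^n$. By (2), (5) and (7),
$$\|V\|_k\preceq\|S_tu\|_{k+l_1}\lesssim\min\big(\|u\|_{k+l_1},\ t^{l_1}\|u\|_k\big).\tag{9}$$

Put $A_k=\|u\|_k+\|V\|_k$. Then $A_1\preceq\|u\|_\rho$. We can therefore fix $C_0$ so that
$$A_1<\min(\tfrac1{10},\ \eta,\ \tfrac14\gamma\sigma)\qquad\text{and}\qquad\|e\|_{d,s}<\theta.$$
Let $u'$ be the cut-off (7) of $u^V|_{M_{s-3\sigma}}$. Thus $u'=u^V$ on $M_{s-4\sigma}$.

**Geometry.** Let $z\in X_{s-3\sigma}$. By (1), the points of $X$ at distance at most $\gamma\sigma/2$ from $z$ form a compact subset of $\operatorname{int}X_{s-2\sigma}$, where $V=v$. Uniqueness and continuation for ordinary differential equations give:

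> (∗) A segment of a trajectory of $V$ that meets $X$ and stays within $\gamma\sigma/2$ of $z$ is a trajectory of $v$ in $\operatorname{int}X_{s-2\sigma}$.

Let $\varphi$ be the time-one map of $-v$ on $\operatorname{int}X_{s-2\sigma}$, with its maximal domain. It is a restriction of $\exp(-V)$, and it belongs to $\mathcal P$ by Lemma 1. By (∗), its domain contains $X_{s-3\sigma}$.

For $x\in M_{s-3\sigma}$, consider the trajectory of $V$ that reaches $(x,u^V(x))$ at time one. It lies in $M\times\mathbb R^n$ and stays within $2A_0<\gamma\sigma/2$ of $(x,0)\in X_{s-3\sigma}$. By (1), its starting point $(x_0,u(x_0))$ has $x_0\in\operatorname{int}M_s$, and so lies in $X$. By (∗), the point $(x,u^V(x))$ lies in the domain of $\varphi$, and $\varphi$ maps it to $(x_0,u(x_0))$. No other point over $x$ is mapped into the graph of $u$, by Lemma 3.

Thus $\varphi$ is compatible on $\operatorname{int}M_{s-3\sigma}$ with the solution given by $u$ on $\operatorname{int}M_s$, and transforms it into $u^V$. By symmetry, $u^V$ is a solution there. Hence $u'$ solves over $M_{s-4\sigma}$, and (i) holds.

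**Estimates.** The first two follow from (9), Lemma 3 and (7). For the third, (8) and the linearity of $h$ give, on $M_{s-3\sigma}$,
$$u^V=\big(u^V-u-w(\cdot,0)\big)+(e-\delta he)+\delta h(e-e^\flat),$$
where $V=(a,w)$. We bound the $C^k$ norms of the three terms.

- By Lemma 4 and (9), the first is $\preceq\|u\|_{l_1+1}\|u\|_{k+l_1+2}$.
- By (3), the second is $\preceq\|u\|_d\|u\|_{k+l_2}$.
- By (8), (2) and (5), the third is $\preceq\|u-S_tu\|_{k+l_1}\lesssim t^{l_1-j}\|u\|_{k+j}$.

Applying (7) finishes the proof. ∎

## 6. Proof of Theorem A

Given $r<s$, put $T=7/(s-r)$ and
$$t_\nu=T^{(3/2)^\nu},\qquad\sigma_\nu=T^{-\nu-1},\qquad s_0=s-\sigma_0,\qquad s_{\nu+1}=s_\nu-4\sigma_\nu.$$
The $s_\nu$ decrease to a limit $s_\infty\ge s-5/(T-1)>r$. Since $(3/2)^\nu$ outgrows every polynomial, for each $C$ there is $C'$, independent of $T$ and $\nu$, such that
$$T^{C(\nu+1)^2}\le T^{C'}t_\nu^{1/2}.\tag{10}$$

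Let $c=\xi\circ e$ be a solution on $M_s$ with $\|e\|_{p,s}<T^{-\beta}$, where $\beta$ will be taken large. Let $u_0$ be the cut-off (7) of $e$ with margin $\sigma_0$. It solves over $M_{s_0}$. As long as
$$\|u_\nu\|_\rho\le\sigma_\nu^{C_0}\,t_\nu^{-2\lambda-1/2},\tag{$H_\nu$}$$
apply Lemma 5 to $u_\nu$ with parameters $s_\nu,\sigma_\nu,t_{\nu+1}$. Call the results $V_\nu$ and $u_{\nu+1}$.

### The linear inequality

Define
$$L_k(\nu)=\|u_\nu\|_k+t_\nu^{-q}\|u_\nu\|_{k+q}.$$
Assume $(H_\nu)$. By Lemma 5(ii) and (6), with margin $\sigma_\nu$,
$$\begin{aligned}L_k(\nu+1)&\preceq\|u_\nu\|_\rho\|u_\nu\|_{k+\lambda}+t_{\nu+1}^{l_1-q}\|u_\nu\|_{k+q}\\&\lesssim\big(t_\nu^{-\lambda-1/2}+t_{\nu+1}^{l_1-q}\,t_\nu^{q}\big)L_k(\nu).\end{aligned}$$
Since $q=3l_1+2\lambda+1$, both terms in the bracket equal $(t_\nu/t_{\nu+1})^{2\lambda+1}$. Therefore, for every $k$,
$$t_{\nu+1}^{2\lambda+1}L_k(\nu+1)\preceq t_\nu^{2\lambda+1}L_k(\nu).\tag{11}$$
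The factor hidden in (11) is $T^{C(\nu+1)}$, with $C$ depending on $k$. So if $(H_\mu)$ holds for all $\mu<\nu$, then (11) and (7) give, with a new $C$ depending on $k$,
$$L_k(\nu)\le T^{C(\nu+1)^2}\,t_\nu^{-2\lambda-1}\|e\|_{k+q,s}.\tag{12}$$

Take $k=\rho$. By (10), inequality (12) implies $(H_\nu)$ provided $\beta$ exceeds a constant independent of $\nu$ and $T$. By induction, the construction continues for all $\nu$, and (12) holds for all $\nu$ and $k$.

Moreover, $\|V_\nu\|_k\preceq\|u_\nu\|_{k+l_1}\lesssim t_\nu^{l_1}L_k(\nu)$. By (12) and (10), this gives $\|V_\nu\|_k\le T^{C}t_\nu^{-1}\|e\|_{k+q,s}$. Since $\sum t_\nu^{-1}\le1$,
$$\sum_\nu\|V_\nu\|_k\le T^{C}\|e\|_{k+q,s},\tag{13}$$
where $C$ again depends on $k$. As $p\ge q+1$, increasing $\beta$ makes $\|u_0\|_1+\sum\|V_\nu\|_1$ smaller than any prescribed positive constant times $\sigma_0$.

### The limit

Put $\psi_\nu=\exp(-V_0)\circ\dots\circ\exp(-V_{\nu-1})$. Apply Lemma 3 on $\mathbb R^{m+n}\times\mathbb R^{m+n}$ to the zero function and the fields $(z,z')\mapsto(V_\mu(z),-V_\mu(z))$ for $\mu<\nu$. Their composed flows send $(z,0)$ to $(\psi_\nu^{-1}z,\ z-\psi_\nu^{-1}z)$. These points form the graph of $\psi_\nu-\mathrm{id}$. Hence
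$$\|\psi_\nu-\mathrm{id}\|_k\lesssim\sum_\mu\|V_\mu\|_k\le T^{C}\|e\|_{k+q,s}.\tag{14}$$

We also have $[\psi_{\nu+1}-\psi_\nu]_0\le[\psi_\nu]_1[V_\nu]_0$, so the $\psi_\nu$ converge uniformly to a map $\Psi$. By (4) and (14), they converge in every $C^k$ norm, and $\Psi$ satisfies (14). For $\beta$ large,
$$\|u_0\|_1<\tfrac14,\qquad\|\Psi-\mathrm{id}\|_1<\min(\tfrac14,\gamma\sigma_0).\tag{15}$$
In particular, $\Psi$ is a diffeomorphism of $\mathbb R^{m+n}$. We check that $\phi=\Psi|_{X_r}$ has the three required properties.

**It belongs to $\mathcal P(X_r)$.** By Lemma 5(i), each $\psi_\nu$ restricts on $U=\operatorname{int}X_{s_\infty}\supset X_r$ to an element of $\mathcal P$ with values in the compact set $X_s$. So $\Psi|_U$ is an injective immersion of $U$ into $X$, hence an open embedding. It belongs to $\mathcal P$ because $\mathcal P$ is closed.

**It transforms $c$ into $b$.** Let $x\in M_{s_\infty}$. By Lemma 5(i), $\psi_\nu(x,u_\nu(x))$ lies in the compact set $c(M_s)$. Since $u_\nu(x)\to0$, we get $\Psi(x,0)\in c(M_s)$.

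Conversely, suppose $\Psi(x,y)\in c(M_s)$. By (15) and (1), this point lies over $M_{s_0}$, and hence on the graph of $u_0$. Writing $\Psi=\mathrm{id}+(g_1,g_2)$, this says that
$$y=u_0\big(x+g_1(x,y)\big)-g_2(x,y).$$
By (15), the right side is a contraction in $y$. So $y=0$ is the only solution.

Thus $b(x)$ is the only point over $x$ that $\Psi$ maps into $c(M_s)$. Since $r<s_\infty$ and $b(M_r)\subset X_r$, this proves compatibility and $(c\cdot\phi)|_{M_r}=b|_{M_r}$.

**It satisfies the estimate.** In Euclidean norms the estimate is (14). To obtain it in Wang's norm, let $P$ be a retraction of a neighbourhood of $X$ onto $X$. Apply Lemma 2 with $i=1$, margin $\sigma_0$, $f=(\Psi-\mathrm{id})|_{X_s}$ and $G(z,y)=\chi^{-1}(z,P(z+y))$. Its smallness assumption holds for $\beta$ large, and $G\circ f=\chi^{-1}\circ(\mathrm{id},\phi)$ on $X_r$. ∎

**Remark.** The loss $q$ in the final estimate can be lowered to $l=\max(4l_1+1,\,l_2,\,2)$. We have $\lambda\le l\le q$. Keep the same sequence, for which $(H_\nu)$ is now known, and replace $q$ by $l$ in the definition of $L_k$. The same computation gives (11) and (12) with exponent $l-3l_1$ in place of $2\lambda+1$, and with $\|e\|_{k+l,s}$ in (12). Then $\|V_\nu\|_k\le T^Ct_\nu^{-1/2}\|e\|_{k+l,s}$, which is still summable. Wang's statement leaves this loss unspecified; his proof uses $\max(4l_1+1,\,l_1+l_2)$.

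## 7. Proof of Theorem B

Identify a tubular neighbourhood of $Z$ in $Y$ with the normal bundle of $Z$, and embed that bundle in a trivial one. The fibre coordinate is a vector-valued function $\alpha$, defined near $Z$ and vanishing on $Z$. Its differential along $Z$ is the projection to the normal bundle.

Use $\xi$ to regard $\tau^*J^dE$ as an open subset of $\tau^*J^dX$. Then $G=\alpha\circ\mathsf Q$ is defined near the zero section of $\tau^*J^dE$ and vanishes on it. Let $G'$ be its fibrewise linear part, so that $G'-G$ vanishes to second order.

Let $\xi\circ e$ be a solution on $M_s$ with $\|e\|_{d,s}$ small, and put $f=\tau^*j^de$ on $N_s$. Then $G\circ f=0$, while $G'\circ f=\delta'e$ by definition of $\delta'$. Hence $\delta'e=(G'-G)\circ f$. Lemma 2, with $i=2$ and $\sigma=(s-r)/2$, gives
$$\|\delta'e\|_{k,s-\sigma}\preceq\|e\|_{d,s}\|e\|_{k+d,s}.$$

Define $h^{s,r}$ to be restriction to $M_{s-\sigma}$ followed by $h_1^{s-\sigma,r}$. It satisfies (2), with new constants. For $e$ as above, the homotopy identity gives
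$$\|e-\delta h^{s,r}e\|_{k,r}=\|h_2^{s-\sigma,r}\delta'e\|_{k,r}\preceq\|e\|_{d,s}\|e\|_{k+l_2+d,s}.$$
This is (3) with $l_2+d$ in place of $l_2$, so Theorem A applies. ∎

## 8. Wang's domains satisfy (1)

In [W, §5.3], $D_1$ is a compact codimension-zero submanifold with corners, and $D_s=\kappa_s(D_1)$ for a smooth family of diffeomorphisms $\kappa_s$ of $D$. The velocity of $\kappa_s^{-1}\kappa_{s-\varepsilon}$ at $\varepsilon=0$ is required to point strictly into $D_1$ at every point of $D_1$, for every $s\in[0,1]$.

Take a chart centred at a point of $D_1$ in which $D_1=\{x_1,\dots,x_i\ge0\}$. The first $i$ components of this velocity are positive at the centre. By compactness of $[0,1]$, they are at least some $2a>0$ near the centre, for all $s$. So for $z\in D_1$ near the centre and $\varepsilon$ small, the first $i$ coordinates of $\kappa_s^{-1}\kappa_{s-\varepsilon}(z)$ are at least $a\varepsilon$. The open coordinate ball of radius $a\varepsilon$ about that point lies in $\operatorname{int}D_1$.

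Finitely many such neighbourhoods cover $D_1$, and the maps $\kappa_s^{-1}$ are uniformly Lipschitz on compact sets. This proves (1) when $s-r$ is at most some $\varepsilon_0\in(0,1]$. In particular, the family is increasing. For larger gaps use $D_r\subset D_{s-\varepsilon_0}$ and replace $\gamma$ by $\gamma\varepsilon_0$. ∎
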